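\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\SP}{\mathrm{SP}}
\newcommand{\HJ}{\mathrm{HJ}}
\newcommand{\Hind}{\mathrm{Hind}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{On sum-product numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D10, 03D20}
\keywords{Ramsey theory, monochromatic sums and products}

\begin{abstract}
Hindman conjectured, and Alweiss proved, that every finite coloring of the rationals admits arbitrarily large sets whose subset sums and subset products all have one color. We show that this holds with a primitive recursive bound in the class $\mathcal{E}_6$, uniformly in the size of the set and the number of colors. We get such a bound for fields of every characteristic as well. The proof does not use the polynomial van der Waerden theorem.
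\end{abstract}
\maketitle

\section{Introduction}

Hindman \cite{hindman} conjectured that for every finite coloring of $\mathbb{N}$ and every $n$ there are $n$ numbers whose nonempty subset sums and subset products all have the same color. The version of this statement for the rationals leads to the following numbers. The \emph{height} of a positive rational $a/b$ in lowest terms is $\max(a,b)$, and $\Q(N)$ is the set of positive rationals of height at most $N$. Let $\SP(n,c)$ be the least $N$ such that in every $c$-coloring of $\Q(N)$, some color class contains all the nonempty subset sums and subset products of $n$ distinct numbers.

For $n=2$ the pattern was found in large prime fields by Green and Sanders \cite{greensanders}, and in $\Q$ by Bowen and Sabok \cite{bowensabok}. Alweiss \cite{alweiss} settled the problem in $\Q$ for all $n$, and Hunter \cite{hunter} extended his method to sums of disjoint products. A proof of the conjecture in $\mathbb{N}$ has recently appeared in \cite{openai}; we are not aware of a bound derived from it. Bounds in $\mathbb{N}$ are known for smaller patterns: see \cite{alweisspoly} for Moreira's pattern $\{x,x+y,xy\}$ \cite{moreira}, and \cite{greensawhney} for $\{x+y,xy\}$.

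For general $n$, the only explicit bound we know of is the one implicit in Alweiss's proof. That proof uses a number $m$ of auxiliary variables, which grows with $n$ and $c$. It iterates the multidimensional polynomial van der Waerden theorem \cite{bl}, and both the number of iterations and the degrees of the polynomials are exponential in $m$. Shelah's bounds for the polynomial theorem \cite{shelahpoly} are themselves built from the Hales-Jewett function by a recursion on the degree. This leaves the problem of locating $\SP(n,c)$ in the Grzegorczyk hierarchy, and as far as we know no class containing it had been identified.

We show that $\SP(n,c)$, and also the more general numbers $\SP(n,p,c)$ defined below, lie in $\mathcal{E}_6$. This is one level above Shelah's bound for the Hales-Jewett numbers. We also bound by a function in $\mathcal{E}_6$ the size beyond which every $c$-colored field contains the pattern, whatever its characteristic. We do not obtain a bound for colorings of $\mathbb{N}$, and we do not claim that $\mathcal{E}_6$ is optimal. Recall that $\mathcal{E}_3$ consists of the elementary functions, that the tower function is in $\mathcal{E}_4$, and that iterating a function of $\mathcal{E}_i$ a variable number of times gives a function of $\mathcal{E}_{i+1}$ for $i\geq 3$. Each of these classes is closed under composition and bounded search. See \cite{rose} for these facts.

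We first fix some notation. We put $[k]=\{1,\dots,k\}$. For finite sets of integers, $R<S$ means that every element of $R$ is smaller than every element of $S$; in particular $\emptyset<S$. If $K$ is a field, then $K^{*}=K\setminus\{0\}$. Given $x_0,\dots,x_{r-1}\in K$, we write $x_S=\prod_{i\in S}x_i$, with $x_\emptyset=1$. For $C\subseteq K^{*}$, let $\Sigma_C(y_0,\dots,y_{n-1})$ be the set of all elements
\[
y_{I_1}+\lambda_2y_{I_2}+\dots+\lambda_l y_{I_l},
\]
where $l\geq1$, $I_1<\dots<I_l$ are nonempty subsets of $\{0,\dots,n-1\}$, and $\lambda_2,\dots,\lambda_l\in C$. If $1\in C$, this set contains all nonempty subset sums and subset products of the $y_i$.

\begin{definition}\label{def:sp}
For positive integers $n,p,c$, let $\SP(n,p,c)$ be the least $N$ with the following property. For every $c$-coloring of $\Q(N)$ there are distinct $y_0,\dots,y_{n-1}$ such that
\begin{itemize}
\item[(i)] $\Sigma_{[p]}(y_0,\dots,y_{n-1})\subseteq\Q(N)$,
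\item[(ii)] $\Sigma_{[p]}(y_0,\dots,y_{n-1})$ is monochromatic.
\end{itemize}
\end{definition}

Thus $\SP(n,c)\leq\SP(n,1,c)$. Our proof needs two known bounds. A \emph{line} in $\Lambda^N$ is obtained by choosing a nonempty $\gamma\subseteq[N]$, fixing the letters outside $\gamma$, and putting one common letter, which runs over $\Lambda$, in all positions of $\gamma$.

\begin{definition}
For positive integers $q,c$, let $\HJ(q,c)$ be the least $N\geq 1$ such that, for every alphabet $\Lambda$ with $1\leq|\Lambda|\leq q$, every $c$-coloring of $\Lambda^N$ has a monochromatic line.
\end{definition}

\begin{theorem}[Shelah, \cite{shelah}]\label{thm:hj}
$\HJ(q,c)$ belongs to $\mathcal{E}_5$.
\end{theorem}

\begin{definition}
For positive integers $n,c$, let $\Hind(n,c)$ be the least $m$ such that, for every $c$-coloring of the nonempty subsets of $\{0,\dots,m-1\}$, there are nonempty subsets $D_0<\dots<D_{n-1}$ all of whose nonempty unions have the same color.
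\end{definition}

Taylor's bound for the disjoint unions theorem \cite{taylor} and Ramsey's theorem give the following.

\begin{theorem}[\cite{dodos}, Proposition 2.19]\label{thm:hind}
$\Hind(n,c)$ belongs to $\mathcal{E}_4$.
\end{theorem}

The outline of the proof is Alweiss's \cite{alweiss}. One adds variables one at a time, rescaling the old ones, so that the color of a sum of products depends only on its leading term, and then one makes the products monochromatic. The difference is in the rescaling. Alweiss multiplies the old variables by powers of a single parameter, which produces polynomials of high degree. We give each old variable its own parameter. Every term is then linear in the parameter of its last variable, and the parameters can be found by reverse induction, with one use of the ordinary Hales-Jewett theorem for each. Making a coloring insensitive by reverse induction is Shelah's method from \cite{shelah}. It is combined with the numbers $\Hind(n,c)$ in \cite{ms}.

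\section{Sum-Product Numbers}

Let $n,p,c$ be positive integers. Put $d=3c+1$, $m=\Hind(n,d)$ and $s=\binom{m}{2}$. Define positive integers $k_i$ and $N_i$ by
\begin{itemize}
\item[(i)] $k_0=p+1$,
\item[(ii)] $N_i=\HJ(k_i^2+1,d^{k_i})$,
\item[(iii)] $k_{i+1}=k_i(2k_i^2+2)^{N_i}$,
\end{itemize}
and let $B=k_s$.

\begin{theorem}\label{thm:main}
For all positive integers $n,p,c$ the following hold.
\begin{itemize}
\item[(a)] Let $K$ be a field with at least $B$ elements, and let $C_0\subseteq K^{*}$ satisfy $1\in C_0$ and $|C_0|\leq p$. For every $c$-coloring of $K^{*}$ there are distinct $y_0,\dots,y_{n-1}$ such that $\Sigma_{C_0}(y_0,\dots,y_{n-1})$ is a monochromatic subset of $K^{*}$.
\item[(b)] $\SP(n,p,c)\leq B^{(2mB)^{m+1}}$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove (a), and then obtain (b) by estimating heights in the same construction.

We begin by refining the given coloring. Consider the graph on $K^{*}$ which joins $y$ to $2y$ whenever $2y\neq0$. It has no loops and its degrees are at most $2$, so it has a proper $3$-coloring. Take the product of this coloring with the given one, and give $0$ a new color. We get a $d$-coloring $\chi$ of $K$ such that
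\begin{equation}\label{eq:nondeg}
\chi(y)\neq\chi(0)\quad\text{and}\quad\chi(y)\neq\chi(2y)\qquad\text{for all }y\in K^{*}.
\end{equation}

Let $L=N_0+\dots+N_{s-1}$. Since $k_{i+1}\geq k_i2^{N_i}$, we have $2^L\leq B\leq|K|$. So there are $\tau_1,\dots,\tau_L\in K$ such that $\sum_{i\in\gamma}\tau_i\neq0$ for every nonempty $\gamma\subseteq[L]$: when they are chosen in turn, $\tau_i$ has to avoid at most $2^{i-1}$ values. If $K=\Q$ we take all $\tau_i=1$. For $j<s$ set
\[
T_j=\Big\{\sum_{i\in\gamma}\tau_i:\ \emptyset\neq\gamma\subseteq[N_j]\Big\}.
\]
Then $T_j\subseteq K^{*}$ and $|T_j|+1\leq2^{N_j}$. All our scaling factors will come from these sets. It is essential that they are fixed before any variable is chosen.

\begin{claim}\label{cl:step}
Let $b\geq0$ and $r\geq1$ satisfy $b+r\leq s$. Let $C\subseteq K^{*}$ with $1\leq|C|\leq k_b$, and let $x_0,\dots,x_{r-1}\in K^{*}$. Then there are $a\in K$ and $t_j\in T_{b+j}$ $(j<r)$ such that the elements $z_j=t_jx_j$ satisfy
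\begin{equation}\label{eq:step}
\chi(\lambda_0az_R+\lambda_1z_{S_1}+\dots+\lambda_lz_{S_l})=\chi(\lambda_0az_R)
\end{equation}
whenever $l\geq 1$, $\lambda_0,\dots,\lambda_l\in C$, and $R<S_1<\dots<S_l$ are subsets of $\{0,\dots,r-1\}$ with $S_1,\dots,S_l$ nonempty.
\end{claim}

To prove this, define for $j<r$
\begin{align*}
M_j&=\Big\{\lambda\prod_{i\in R}\theta_ix_i:\ \lambda\in C,\ R\subseteq\{0,\dots,j-1\},\ \theta_i\in T_{b+i}\Big\},\\
\Lambda_j&=\{0\}\cup\{x_j\mu'/\mu:\ \mu,\mu'\in M_j\},\\
U_j&=\Big\{\sum_{i=1}^{N_{b+j}}\tau_iw_i:\ w\in\Lambda_j^{N_{b+j}}\Big\}.
\end{align*}
Note that $M_j\subseteq K^{*}$. We have
\begin{equation}\label{eq:count}
|M_j|\cdot|U_0|\cdots|U_{j-1}|\leq k_{b+j}\qquad(j<r).
\end{equation}
Indeed, $M_0=C$. If \eqref{eq:count} holds for $j$, then $|\Lambda_j|\leq k_{b+j}^2+1$, and so $|U_j|\leq(k_{b+j}^2+1)^{N_{b+j}}$. Also $|M_{j+1}|\leq|M_j|(|T_{b+j}|+1)\leq|M_j|\,2^{N_{b+j}}$. By (iii), these two estimates give \eqref{eq:count} for $j+1$.

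We now choose $a_j\in K$ and $t_j\in T_{b+j}$ for $j=r-1,r-2,\dots,0$. Suppose that $a_{j+1},\dots,a_{r-1}$ have been chosen, and let $a_{>j}$ be their sum. Color each word $w\in\Lambda_j^{N_{b+j}}$ by the function
\[
(\mu,u_0,\dots,u_{j-1})\longmapsto
\chi\Big(\mu\Big(u_0+\dots+u_{j-1}+\sum_i\tau_iw_i+a_{>j}\Big)\Big)
\]
on $M_j\times U_0\times\dots\times U_{j-1}$. By \eqref{eq:count} there are at most $d^{k_{b+j}}$ colors and at most $k_{b+j}^2+1$ letters. So by (ii) there is a monochromatic line. Let $\gamma$ be its set of variable positions, let $w_i$ $(i\notin\gamma)$ be its fixed letters, and put
\[
t_j=\sum_{i\in\gamma}\tau_i,\qquad a_j=\sum_{i\in[N_{b+j}]\setminus\gamma}\tau_iw_i .
\]
Then $a_j+t_jv\in U_j$ for every $v\in\Lambda_j$. In particular $a_j\in U_j$, since $0\in\Lambda_j$. Comparing the letters $v$ and $0$ on the line, we get
\begin{equation}\label{eq:insens}
\chi\Big(\mu\Big(\sum_{i<j}u_i+a_j+t_jv+a_{>j}\Big)\Big)
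=\chi\Big(\mu\Big(\sum_{i<j}u_i+a_j+a_{>j}\Big)\Big)
\end{equation}
for all $v\in\Lambda_j$, $\mu\in M_j$ and $u_i\in U_i$ $(i<j)$.

When the induction is complete, set $a=a_0+\dots+a_{r-1}$. Let $\lambda_0,\dots,\lambda_l$ and $R<S_1<\dots<S_l$ be as in the claim. Put $\mu=\lambda_0z_R$ and $j_e=\max S_e$, so that $j_1<\dots<j_l$. Both $R$ and $S_e\setminus\{j_e\}$ lie below $j_e$. Hence $\mu$ and $\lambda_ez_{S_e\setminus\{j_e\}}$ belong to $M_{j_e}$, and therefore
\[
v_e=\frac{x_{j_e}\,\lambda_ez_{S_e\setminus\{j_e\}}}{\mu}\in\Lambda_{j_e},
\qquad
\mu\,t_{j_e}v_e=\lambda_ez_{S_e}.
\]
So the partial sums of the expression in \eqref{eq:step} are
\[
\sigma_e=\lambda_0az_R+\sum_{f=1}^{e}\lambda_fz_{S_f}
=\mu\Big(a+\sum_{f=1}^{e}t_{j_f}v_f\Big)\qquad(0\leq e\leq l).
\]
For $1\leq e\leq l$ apply \eqref{eq:insens} with $j=j_e$ and $v=v_e$. Here we take $u_i=a_i+t_iv_f$ if $i=j_f$ for some $f<e$, and $u_i=a_i$ for the other $i<j_e$. This gives $\chi(\sigma_e)=\chi(\sigma_{e-1})$. Thus $\chi(\sigma_l)=\chi(\sigma_0)$, which proves Claim \ref{cl:step}.

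\medskip
Call a sequence $x_0,\dots,x_{r-1}$ in $K^{*}$ \emph{$C$-good} if
\begin{equation}\label{eq:good}
\chi(\lambda_1x_{S_1}+\dots+\lambda_lx_{S_l})=\chi(\lambda_1x_{S_1})
\end{equation}
for all nonempty subsets $S_1<\dots<S_l$ of $\{0,\dots,r-1\}$ and all $\lambda_1,\dots,\lambda_l\in C$.

\begin{claim}\label{cl:good}
Let $b\geq0$ and $1\leq r\leq m$ satisfy $b+\binom r2\leq s$. For every $C\subseteq K^{*}$ with $1\leq|C|\leq k_b$ there is a $C$-good sequence of length $r$.
\end{claim}

We use induction on $r$, for all $b$ and $C$ at once. For $r=1$ take $x_0=1$. Assume the claim for some $r<m$. Let $b+\binom{r+1}{2}\leq s$ and $1\leq|C|\leq k_b$, and put
\[
C'=\Big\{\lambda\prod_{i\in R}\theta_i:\ \lambda\in C,\ R\subseteq\{0,\dots,r-1\},\ \theta_i\in T_{b+i}\Big\}.
\]
Then $|C'|\leq k_b2^{N_b+\dots+N_{b+r-1}}\leq k_{b+r}$, and $(b+r)+\binom r2=b+\binom{r+1}2\leq s$. So there is a $C'$-good sequence $x_0,\dots,x_{r-1}$. Apply Claim \ref{cl:step} to this sequence, with $b$ and the smaller set $C$, and let $a$ and $z_j=t_jx_j$ be the resulting elements. We check that
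\[
a,z_0,\dots,z_{r-1}
\]
is $C$-good.

Clearly $z_j\neq0$. For $\lambda\in C$, equation \eqref{eq:step} gives $\chi(\lambda a+\lambda z_0)=\chi(\lambda a)$, so $a\neq0$ by \eqref{eq:nondeg}. Now consider an instance of \eqref{eq:good} for the new sequence, with at least two terms. If $a$ occurs in it, then $a$ occurs in the first term, and the instance is a case of \eqref{eq:step}. Otherwise every term has the form $\lambda z_S=(\lambda t_S)x_S$ with $\lambda t_S\in C'$, and the instance holds because $x_0,\dots,x_{r-1}$ is $C'$-good. This proves Claim \ref{cl:good}.

\medskip
By Claim \ref{cl:good} with $b=0$ and $r=m$, there is a $C_0$-good sequence $x_0,\dots,x_{m-1}$. Color each nonempty $S\subseteq\{0,\dots,m-1\}$ by $\chi(x_S)$. Since $m=\Hind(n,d)$, there are nonempty sets $D_0<\dots<D_{n-1}$ whose nonempty unions all have one color, say $\kappa$. Put $y_i=x_{D_i}$.

Let $I_1<\dots<I_l$ be nonempty subsets of $\{0,\dots,n-1\}$, and let $S_e=\bigcup_{i\in I_e}D_i$. Then $S_1<\dots<S_l$ and $y_{I_e}=x_{S_e}$. As $1\in C_0$, for all $\lambda_2,\dots,\lambda_l\in C_0$ we have
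\[
\chi(y_{I_1}+\lambda_2y_{I_2}+\dots+\lambda_ly_{I_l})=\chi(x_{S_1})=\kappa .
\]
So $\Sigma_{C_0}(y_0,\dots,y_{n-1})$ is monochromatic for $\chi$. By \eqref{eq:nondeg} it does not contain $0$, and it is then monochromatic for the given coloring too. If $y_i=y_j$ with $i<j$, then $2y_i=y_i+y_j$ has the color of $y_i$, contrary to \eqref{eq:nondeg}. This proves (a).

\medskip
For (b), let $N=B^{(2mB)^{m+1}}$. Extend a given $c$-coloring of $\Q(N)$ arbitrarily to $\Q^{*}$, and carry out the construction above with $K=\Q$, $C_0=[p]$ and all $\tau_i=1$. Thus $T_j=[N_j]$. It suffices to show that $\Sigma_{[p]}(y_0,\dots,y_{n-1})\subseteq\Q(N)$. Height is submultiplicative and is unchanged by taking reciprocals. Moreover, a sum of $l\geq1$ elements of $\Q(H)$ has height at most $lH^l\leq(2H)^l$.

Put $h_r=B^{(2mB)^{r-1}}$. We show by induction on $r$ that if $C\subseteq\Q(k_b)$ in Claim \ref{cl:good}, then the sequence constructed there lies in $\Q(h_r)$. This is clear for $r=1$. In the step from $r$ to $r+1\leq m$ we have
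\[
C'\subseteq\Q(k_bN_b\cdots N_{b+r-1})\subseteq\Q(k_{b+r})\subseteq\Q(B).
\]
So by the induction hypothesis $x_0,\dots,x_{r-1}\in\Q(h)$, where $h=h_r\geq B\geq2$. Hence $z_j\in\Q(h^2)\subseteq\Q(h_{r+1})$. Each element of $M_j$ is the product of an element of $C'$ and at most $r-1$ of the $x_i$. Thus $M_j\subseteq\Q(h^r)$ and $\Lambda_j\setminus\{0\}\subseteq\Q(h^{2r+1})$. The number $a$ is nonzero, and it is a sum of at most $L\leq B$ elements of the sets $\Lambda_j$. So $a$ is positive, and its height is at most
\[
(2h^{2r+1})^B\leq h^{(2r+2)B}\leq h^{2mB}=h_{r+1}.
\]
This completes the induction.

Since $[p]\subseteq\Q(k_0)$, the final sequence $x_0,\dots,x_{m-1}$ lies in $\Q(h_m)$. Every element of $\Sigma_{[p]}(y_0,\dots,y_{n-1})$ is a sum of at most $m$ terms $\lambda x_S\in\Q(h_m^{m+1})$. It is therefore positive, with height at most
\[
(2h_m^{m+1})^m\leq h_m^{m(m+2)}\leq h_m^{(2mB)^2}=N.\qedhere
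\]
\end{proof}

\begin{corollary}
The functions $\SP(n,p,c)$ and $\SP(n,c)$ belong to $\mathcal{E}_6$, and so does the bound $B=B(n,p,c)$ on the size of the field in Theorem \ref{thm:main}(a).
\end{corollary}

\begin{proof}
By Theorem \ref{thm:hj}, the function
\[
\varphi(k,d)=k(2k^2+2)^{\HJ(k^2+1,d^k)}
\]
is in $\mathcal{E}_5$. The number $B$ is obtained by applying $\varphi(\cdot,d)$ to $p+1$ a total of $s$ times, and $s$ is an $\mathcal{E}_4$ function of $n,c$ by Theorem \ref{thm:hind}. Hence $B$ is in $\mathcal{E}_6$, and so is the bound in Theorem \ref{thm:main}(b). Whether a given $N$ has the property in Definition \ref{def:sp} is an elementary relation in $N,n,p,c$. So $\SP(n,p,c)$ is obtained by a search bounded by a function of $\mathcal{E}_6$. The same applies to $\SP(n,c)$.
\end{proof}

\end{document}
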